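# Intermediate Termination and Reactive Turing Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process calculus is reactively Turing powerful if it can specify the behaviour of every reactive Turing machine. Baeten, Luttik and Yang left open whether TCP with iteration and nesting has this property under the standard semantics of sequential composition. We prove that it does not, even modulo weak bisimilarity. We then determine how much recursion must be added. Suppose that recursion may pass through a parallel composition only if the set of channels it hides belongs to a given family. The resulting calculus is reactively Turing powerful if, and only if, the family contains two incomparable sets. Finally, we show that a computable deterministic transition system can be specified without recursion exactly when it has finitely many reachable final states up to bisimilarity.

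## 1 Introduction

A calculus that computes every recursive function may still be unable to describe a simple interactive system. To describe such a system it has to offer the right choices in every state, including the choice to terminate. The reactive Turing machines of Baeten, Luttik and van Tilburg [3] provide a standard for this stronger form of expressiveness. Their transition systems are called *executable*, and a calculus that specifies all of them, modulo a chosen equivalence, is *reactively Turing powerful*.

Bergstra, Bethke and Ponse [5] introduced iteration and nesting as replacements for recursive equations. Nesting yields a restricted counter, the *half counter*, and communicating half counters suffice for universal computation [7]. As observed in [4], the calculus TCP [1] with iteration and nesting is therefore reactively Turing powerful as long as termination is disregarded.

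The argument breaks down when a state may both terminate and continue, as an accepting state of an automaton does. If $p$ can terminate, then $p\cdot q$ may skip $p$, so a sequence of such processes can lose the information it stores. Baeten, Luttik and Yang [4] left open whether an always terminating half counter can nevertheless be specified, and with it whether the calculus is reactively Turing powerful. They obtained both properties after changing the semantics of sequential composition. In this paper we answer both questions negatively for the standard semantics, and we determine which forms of recursion restore the missing power.

In Sect. 2 we recall the calculus and define a fragment $\mathrm{TCP}^\sharp(\mathcal F)$ for every family $\mathcal F$ of sets of channels. It allows arbitrary recursion, except that a parallel composition through which recursion passes must hide a set in $\mathcal F$.

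In Sect. 3 we prove that, if $\mathcal F$ is a chain under inclusion, then the final states of every process of the fragment are well-quasi-ordered by simulation. This rules out the always terminating half counter. For $\mathcal F=\emptyset$ we prove more: a deterministic behaviour that can be specified has only finitely many inequivalent final states.

In Sect. 4 we give matching constructions, all correct modulo divergence-preserving branching bisimilarity. In Sect. 5 we combine the two directions into exact characterisations, and in Sect. 6 we discuss related work.

## 2 A process calculus with intermediate termination

We fix a countably infinite set of *channels* and a finite set of *data* containing $0$ and $1$. The set $\mathcal A$ of actions includes $c?d$ and $c!d$ for every channel $c$ and datum $d$; these are the actions *on* $c$. The letter $\alpha$ ranges over $\mathcal A\cup\{\tau\}$, where $\tau$ is unobservable.

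A *transition system* has a set of states, an initial state, a set of final states, and a labelled transition relation in which finitely many labels occur. We write $s{\downarrow}$ if $s$ is final. We write $s\overset{w}{\Rightarrow}t$ if there is a path from $s$ to $t$ whose observable labels spell $w$, omitting $w$ when it is empty. The *traces* of $s$ record termination with a symbol $\checkmark$:

$$\mathit{Tr}(s)=\{w\mid \exists t.\ s\overset{w}{\Rightarrow}t\}\ \cup\ \{w\checkmark\mid \exists t.\ s\overset{w}{\Rightarrow}t\text{ and }t{\downarrow}\}.$$

A transition system is *deterministic* if it has no $\tau$-transitions and every state has at most one transition with each label. A state $s$ is *determinate* if $s\overset{w}{\Rightarrow}t$ and $s\overset{w}{\Rightarrow}t'$ imply $\mathit{Tr}(t)=\mathit{Tr}(t')$. Every state reachable from a determinate state is determinate.

**Behavioural equivalence.** We use a fine equivalence [9, 10] for the positive results and a coarse one [11] for the negative results.

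**Definition 2.1.** A symmetric relation $R$ is a *divergence-preserving branching bisimulation* if $s\mathrel Rt$ implies the following.

1. If $s\xrightarrow{\alpha}s'$, then there are $t''$ and $t'$ with $t\Rightarrow t''$, $s\mathrel Rt''$ and $s'\mathrel Rt'$, such that either $t''\xrightarrow{\alpha}t'$, or $\alpha=\tau$ and $t''=t'$.
2. If $s{\downarrow}$, then $t\Rightarrow t'$ for some final $t'$ with $s\mathrel Rt'$.
3. If $s=s_0\xrightarrow{\tau}s_1\xrightarrow{\tau}\cdots$ is infinite and $s_i\mathrel Rt$ for all $i$, then a nonempty $\tau$-path leads from $t$ to a state related to some $s_i$.

A symmetric relation $R$ is a *weak bisimulation* if $s\mathrel Rt$ implies that every $s\overset{w}{\Rightarrow}s'$ is matched by some $t\overset{w}{\Rightarrow}t'$ with $s'\mathrel Rt'$, and that $\checkmark\in\mathit{Tr}(t)$ whenever $s{\downarrow}$.

We denote the associated equivalences by $\simeq$ and $\approx$, respectively, and compare transition systems by their initial states.

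Strong bisimilarity implies $\simeq$, which implies $\approx$, which implies equality of traces. On deterministic transition systems all four coincide.

**Lemma 2.2.** Let $T$ be deterministic and $T'\approx T$. Then the initial state of $T'$ is determinate. Moreover, for every reachable final state $s$ of $T$ there is a reachable final state $s'$ of $T'$ with $\mathit{Tr}(s')=\mathit{Tr}(s)$.

*Proof.* Every state of $T'$ reached by $w$ is weakly bisimilar to the unique state $s_w$ of $T$ reached by $w$, and so has the traces of $s_w$. If $s_w$ is final, then $w\checkmark$ is a trace of $T'$, so one of these states is final. ∎

We write $s\mapsto t$ if there is a path of zero or more $\tau$-transitions from $s$ to $t$, each of which is the only transition of its source. We write $s\mapsto^{\circ}t$ if, in addition, none of these sources is final.

**Lemma 2.3.** Suppose that with each state $s$ of $T$ are associated some states of $T'$, its *representatives*. Say that $v$ *leads to* $s$ if $v\mapsto^{\circ}u$ for a representative $u$ of $s$. Assume that the initial state of $T'$ leads to the initial state of $T$, and that every representative $u$ of a state $s$ satisfies:

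1. $u{\downarrow}$ iff $s{\downarrow}$;
2. for every $s\xrightarrow{\alpha}t$ there is $u\xrightarrow{\alpha}v$ such that $v$ leads to $t$;
3. for every $u\xrightarrow{\alpha}v$ there is $s\xrightarrow{\alpha}t$ such that $v$ leads to $t$.

Then $T\simeq T'$.

*Proof.* Relate $s$ and $v$ whenever $v$ leads to $s$, say via $u$. The state $v$ matches a transition or the termination of $s$ by first moving to $u$. If the path from $v$ to $u$ is nonempty, then $v$ is not final, and its only transition is matched by $s$ standing still. Otherwise $v=u$, and conditions 1 and 3 apply.

For divergence, note that a $\tau$-transition of $s$ is matched by a nonempty $\tau$-path from $v$. Conversely, an infinite $\tau$-path from $v$ contains a transition of $u$, which is matched by a $\tau$-transition of $s$. ∎

**Executability.** A transition system is *computable* if its states are natural numbers and there is an algorithm that, given a state, lists its finitely many transitions and decides whether it is final. It is *boundedly branching* if the number of transitions per state is bounded. The following result is all we need about reactive Turing machines.

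**Theorem 2.4** ([3]). Every executable transition system is computable and boundedly branching. Every computable and boundedly branching transition system is $\simeq$-equivalent to an executable one.

**The calculus.** Expressions are given by

$$p::=\mathbf 0\mid\mathbf 1\mid\alpha.p\mid p+p\mid p\cdot p\mid[p\parallel p]_C\mid p^*\mid p^\sharp p\mid N,$$

where $C$ is a finite set of channels and $N$ is a name. They are interpreted over a *specification* $E$, a finite set of equations $N=p$ with exactly one equation for each name in use. We do not require guardedness. Transitions and termination are the least relations closed under the rules of Table 1, which are the standard rules as presented in [4].

| Expression | Transitions | Final if |
|---|---|---|
| $\mathbf 0$ | none | never |
| $\mathbf 1$ | none | always |
| $\alpha.p$ | $\xrightarrow{\alpha}p$ | never |
| $p+q$ | those of $p$ and those of $q$ | $p{\downarrow}$ or $q{\downarrow}$ |
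| $p\cdot q$ | $\xrightarrow{\alpha}p'\cdot q$ if $p\xrightarrow{\alpha}p'$; those of $q$ if $p{\downarrow}$ | $p{\downarrow}$ and $q{\downarrow}$ |
| $[p\parallel q]_C$ | $\xrightarrow{\alpha}[p'\parallel q]_C$ if $p\xrightarrow{\alpha}p'$ and $\alpha$ is not on a channel in $C$; $\xrightarrow{\tau}[p'\parallel q']_C$ if $p\xrightarrow{c!d}p'$, $q\xrightarrow{c?d}q'$ and $c\in C$; and symmetrically | $p{\downarrow}$ and $q{\downarrow}$ |
| $p^*$ | $\xrightarrow{\alpha}p'\cdot p^*$ if $p\xrightarrow{\alpha}p'$ | always |
| $p^\sharp q$ | $\xrightarrow{\alpha}p'\cdot((p^\sharp q)\cdot p)$ if $p\xrightarrow{\alpha}p'$; those of $q$ | $q{\downarrow}$ |
| $N$, with $N=p$ in $E$ | those of $p$ | $p{\downarrow}$ |

*Table 1: Operational rules.*

We identify an expression with the transition system reachable from it. Strong bisimilarity is a congruence, and it equates $(p\cdot q)\cdot r$ with $p\cdot(q\cdot r)$ and $\mathbf 1\cdot p$ with $p$.

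The rules for $[\_\parallel\_]_C$ apply to arbitrary transition systems, and $\simeq$ is compatible with this operation (cf. [3]). Indeed, if $R$ satisfies Definition 2.1, then so does the relation that pairs $[s\parallel u]_C$ with $[t\parallel u]_C$ whenever $s\mathrel Rt$.

**Definition 2.5.** Given $p$ and $E$, let $\mathit{Sub}$ be the finite set of subexpressions of $p$ and of the right-hand sides in $E$. The *dependency graph* on $\mathit{Sub}$ has an edge from each expression to each of its operands, and from each name to its right-hand side. Let $\mathcal F(E)$ consist of the sets $C$ such that some $[q\parallel r]_C$ lies on a cycle. This family does not depend on $p$.

For a family $\mathcal F$ of finite sets of channels, $\mathrm{TCP}^\sharp(\mathcal F)$ consists of the expressions over specifications $E$ with $\mathcal F(E)\subseteq\mathcal F$. The calculus $\mathrm{TCP}^\sharp$ consists of the expressions without names.

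Thus $\mathrm{TCP}^\sharp$ is included in $\mathrm{TCP}^\sharp(\emptyset)$. In every fragment, a parallel composition that is not on a cycle may hide any set of channels. A transition system is *definable* in a fragment, modulo an equivalence, if it is equivalent to an expression of that fragment.

**Example 2.6.** The *always terminating half counter* $\mathit{HC}$ of [4] has states $u_n$ and $d_n$ for $n\ge0$, all of them final. Its initial state is $u_0$, and its transitions are

$$u_n\xrightarrow{a}u_{n+1},\qquad u_n\xrightarrow{b}d_n,\qquad d_{n+1}\xrightarrow{a}d_n,\qquad d_0\xrightarrow{z}u_0 .$$

It is deterministic and computable, and hence executable modulo $\simeq$.

The expression $(((a.\mathbf 1)^\sharp(b.\mathbf 1))\cdot z.\mathbf 1)^*$ of [7] has the same transitions, but only $u_0$ is final. It stores $n$ as a sequence of $n$ copies of $a.\mathbf 1$. If these are replaced by copies of $a.\mathbf 1+\mathbf 1$, then a single transition may skip any number of them.

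## 3 Limits of expressiveness

Already $\mathrm{TCP}^\sharp$ can simulate arbitrary computations, so we cannot expect much structure in the set of all reachable expressions. We consider the final ones only. In a final expression every component is final, and this restricts how information can be stored. Throughout this section we fix $p$ and $E$.

### 3.1 Reachable expressions

We call $\cdot$ and the operators $[\_\parallel\_]_C$ *composition operators*. An *atom* is an element of $\mathit{Sub}$ whose main operator is not a composition operator. A *tree* is an expression built from atoms with $\cdot$ and the parallel composition operators that occur in $\mathit{Sub}$.

Every element of $\mathit{Sub}$ is a tree, and a tree is final iff all its leaves are final. A node $[\_\parallel\_]_C$ is *rigid* if $C\notin\mathcal F(E)$. The *depth* of a tree is the largest number of rigid nodes on a branch.

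**Lemma 3.1.** There is a number $k$ such that every expression reachable from $p$ is a tree of depth at most $k$.

*Proof.* For $q\in\mathit{Sub}$, let $\rho(q)$ be the number of vertices reachable from $q$ in the dependency graph, including $q$. Then $\rho$ does not increase along an edge, and it strictly decreases if the source of the edge is not on a cycle.

Define the weight $\omega$ of a tree as follows. For an atom it is $\rho$. For a composition it is the maximum of the weights of the operands, plus one if the root is rigid. A rigid composition in $\mathit{Sub}$ is not on a cycle, so structural induction gives $\omega(q)\le\rho(q)$ for all $q\in\mathit{Sub}$.

We claim that if $t$ is a tree and $t\xrightarrow{\alpha}t'$, then $t'$ is a tree and $\omega(t')\le\omega(t)$. We use induction on the derivation of the transition.

- If $t=\alpha.t'$, then $\omega(t')\le\rho(t')\le\rho(t)=\omega(t)$.
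- If $t$ is any other atom, the transition is derived from a transition $q\xrightarrow{\alpha}q'$ of a successor $q$ of $t$ in the dependency graph. By induction, $\omega(q')\le\omega(q)\le\rho(q)\le\omega(t)$. Since $t'$ is one of $q'$, $q'\cdot t$ and $q'\cdot(t\cdot q)$, the claim follows.
- If $t$ is a composition, then $t'$ arises by letting one or both operands make a transition, possibly discarding the left operand of $\cdot$. The induction hypothesis applies to the operands.

The depth of a tree is at most its weight, so $k=\omega(p)$ suffices. ∎

### 3.2 Recursion through a chain

A *simulation* is a relation $R$ such that $q\mathrel Rr$ implies two things: if $q{\downarrow}$ then $r{\downarrow}$, and every $q\xrightarrow{\alpha}q'$ is matched by some $r\xrightarrow{\alpha}r'$ with $q'\mathrel Rr'$. The largest simulation $\preceq$ is a preorder, and $q\preceq r$ implies $\mathit{Tr}(q)\subseteq\mathit{Tr}(r)$.

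An infinite sequence $q_0,q_1,\dots$ is *bad* if there are no $i<j$ with $q_i\preceq q_j$. A set is *well-quasi-ordered* (wqo) if it contains no bad sequence. Finite unions of wqo sets are wqo, and so are finite products under the componentwise order.

For a composition operator $\circ$, let $\mathit{hid}(\circ)$ be the set of channels it hides. This is $\emptyset$ for $\cdot$ and $C$ for $[\_\parallel\_]_C$.

**Lemma 3.2.** Let $\circ$ be a composition operator.

1. If $q\preceq q'$ and $r\preceq r'$, then $q\circ r\preceq q'\circ r'$.
2. Suppose that $r{\downarrow}$, and that no expression reachable from $q$ has a transition on a channel in $\mathit{hid}(\circ)$. Then $q\preceq q\circ r$ and $q\preceq r\circ q$.

*Proof.* For 1, the pairs $(q\circ r,\ q'\circ r')$ with $q\preceq q'$ and $r\preceq r'$, together with $\preceq$, form a simulation. This is because every premise of a rule for $\circ$ is a transition or the termination of an operand, and $\preceq$ preserves both.

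For 2, the pairs $(q',\ q'\circ r)$ with $q'$ reachable from $q$ form a simulation, since no transition of $q'$ is blocked and $r$ is final. If $\circ$ is a parallel composition, the second inequality is symmetric to the first. Finally, $r\cdot q$ has all transitions of $q$, and it is final if $q$ is. ∎

The next proof uses the minimal bad sequence argument of Nash-Williams [12] once for each operator. Its pattern is that of Friedman's theorem on tree embeddings with a gap condition [14].

**Proposition 3.3.** Let $\circ_1,\dots,\circ_n$ be distinct composition operators with $\mathit{hid}(\circ_1)\subseteq\dots\subseteq\mathit{hid}(\circ_n)$, and let $X$ be a wqo set of final expressions. Then the closure $\langle X\rangle_n$ of $X$ under $\circ_1,\dots,\circ_n$ is wqo.

*Proof.* We use induction on $n$, for all $X$ simultaneously. The case $n=0$ is trivial. Let $n>0$, and note that all elements of $\langle X\rangle_n$ are final. Put

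$$Y=\{q\circ_n r\mid q,r\in\langle X\rangle_n\}.$$

For $y\in Y$, let $Y_y$ consist of those $y'\in Y$ that are proper subexpressions of $y$ and satisfy $y'\preceq y$.

We first show that

$$y=q\circ_n r\in Y\quad\text{implies}\quad q,r\in\langle X\cup Y_y\rangle_{n-1}.\tag{$*$}$$

Fix constructions of $q$ and $r$ from elements of $X$, and let $y'$ be the subexpression at a topmost application of $\circ_n$ in either construction. It suffices to prove $y'\preceq y$.

No expression reachable from $y'$ has a transition on a channel in $\mathit{hid}(\circ_n)$. Every operator on the path from $y'$ up to the root of $y$ hides a subset of $\mathit{hid}(\circ_n)$, and its other operand is final. Suppose $y'\preceq v$ for an expression $v$ on this path, and let $v\circ_i v'$ be the next one. Lemma 3.2 gives

$$y'\preceq y'\circ_i v'\preceq v\circ_i v',$$

and the case $v'\circ_i v$ is the same. Ascending the path yields $y'\preceq y$, which proves $(*)$.

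Now suppose that $Y$ contains a bad sequence. Choose a bad sequence $y_0,y_1,\dots$ in $Y$ in which each $y_i$ has least size, subject to $y_0,\dots,y_i$ being the start of a bad sequence in $Y$. Let $Y'=\bigcup_iY_{y_i}$.

We claim that $Y'$ is wqo. Otherwise it contains a bad sequence $v_0,v_1,\dots$, with $v_j\in Y_{y_{i(j)}}$, say. After dropping an initial segment we may assume that $i(0)\le i(j)$ for all $j$. Consider

$$y_0,\dots,y_{i(0)-1},v_0,v_1,\dots$$

If $h<i(0)$ and $y_h\preceq v_j$, then $y_h\preceq y_{i(j)}$ with $h<i(j)$, which is impossible. So the displayed sequence is bad. Since $v_0$ is smaller than $y_{i(0)}$, this contradicts the choice of $y_{i(0)}$.

By the induction hypothesis, $\langle X\cup Y'\rangle_{n-1}$ is therefore wqo. By $(*)$ it contains both operands of every $y_i=q_i\circ_n r_i$. Hence there are $i<j$ with $q_i\preceq q_j$ and $r_i\preceq r_j$. Lemma 3.2 gives $y_i\preceq y_j$, a contradiction.

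So $Y$ is wqo. Since $\langle X\rangle_n=\langle X\cup Y\rangle_{n-1}$, a second use of the induction hypothesis completes the proof. ∎

**Theorem 3.4.** If $\mathcal F(E)$ is a chain under inclusion, then the final expressions reachable from $p$ are well-quasi-ordered by $\preceq$.

*Proof.* Let $\langle X\rangle$ denote the closure of $X$ under $\cdot$ and the operators $[\_\parallel\_]_C$ with $C\in\mathcal F(E)$. These operators can be listed as Proposition 3.3 requires. Let $X_0$ be the finite set of final atoms, and let $\Phi_k$ be the set of final trees of depth at most $k$. Then

$$\Phi_0=\langle X_0\rangle,\qquad \Phi_{k+1}=\Big\langle X_0\cup\bigcup_{C}\{[q\parallel r]_C\mid q,r\in\Phi_k\}\Big\rangle,$$

where $C$ ranges over the finitely many sets outside $\mathcal F(E)$ that occur in $\mathit{Sub}$.

If $\Phi_k$ is wqo, then so is each set in the union, by Lemma 3.2(1). By induction and Proposition 3.3, every $\Phi_k$ is wqo. Now apply Lemma 3.1. ∎

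**Corollary 3.5.** If $\mathcal F$ is a chain, then $\mathit{HC}$ is not definable in $\mathrm{TCP}^\sharp(\mathcal F)$ modulo $\approx$. In particular, $\mathrm{TCP}^\sharp$ is not reactively Turing powerful modulo $\approx$, nor modulo $\simeq$.

*Proof.* Suppose that $p\approx\mathit{HC}$. By Lemma 2.2 there are reachable final expressions $q_n$ with $\mathit{Tr}(q_n)=\mathit{Tr}(d_n)$. By Theorem 3.4 we have $q_m\preceq q_n$ for some $m<n$. But $a^mz$ is a trace of $d_m$ and not of $d_n$. ∎

### 3.3 No recursion through parallel composition

Theorem 3.4 excludes infinite antichains of final states, but it permits infinite ascending chains. We now show that these also disappear if $\mathcal F(E)=\emptyset$ and $p$ is determinate. The reason is that a determinate process cannot depend on a component that it is always able to skip.

By a *context* we mean an expression $K[\ ]$ with one hole, above which there are only composition operators. Let $\mathit{init}(q)$ be the set of labels, possibly including $\tau$, of the transitions of $q$.

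**Lemma 3.6.** Suppose that $g{\downarrow}$ and $\mathit{init}(g)\subseteq\mathit{init}(h)$. If $K[g\cdot h]$ is determinate, then $K[h]$ is determinate and has the same traces.

*Proof.* Let $R$ consist of the identity and all pairs $(K'[g\cdot h],\,K'[h])$ with $K'$ a context. We claim that $s\mathrel Rt$ implies:

- (a) $s{\downarrow}$ iff $t{\downarrow}$.
- (b) If $t\xrightarrow{\alpha}t'$, then $s\xrightarrow{\alpha}s'$ for some $s'$ with $s'\mathrel Rt'$.
- (c) If $s\xrightarrow{\alpha}s'$, then either $t\xrightarrow{\alpha}t'$ for some $t'$ with $s'\mathrel Rt'$, or $s$ and $t$ have a common $\alpha$-successor.

We use induction on $K'$. For the empty context, (a) and (b) hold because $g{\downarrow}$. For (c), a transition of $g\cdot h$ that comes from $h$ is also a transition of $h$. If it comes from $g$, then $h$ has some transition with the same label, and its target is a common successor.

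For a larger context, (a) is immediate. A transition in which the operand containing the hole does not move is available on both sides, by (a). Its targets are related, and they are equal if that operand is discarded. If the operand containing the hole does move, we apply the induction hypothesis to it and use the same rule on both sides. In a communication we keep the transition of the other operand. Related targets then give related targets, and a common successor gives a common successor.

Next we show that $\mathit{Tr}(s)=\mathit{Tr}(t)$ whenever $s\mathrel Rt$ and $s$ is determinate. The inclusion $\supseteq$ follows from (a) and (b). For $\subseteq$ we use induction on the length of a path witnessing a trace of $s$. For the empty path, use (a). Otherwise let $s\xrightarrow{\alpha}s'$ be its first transition. In the first case of (c), the induction hypothesis applies to $s'$ and $t'$. In the second case, the common successor has the same traces as $s'$, because $s$ is determinate. In both cases the trace belongs to $t$.

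Finally, if $K[h]\overset{w}{\Rightarrow}t'$, then (b) gives $K[g\cdot h]\overset{w}{\Rightarrow}s'$ with $s'\mathrel Rt'$. So $\mathit{Tr}(t')=\mathit{Tr}(s')$, and this set depends only on $w$. ∎

**Theorem 3.7.** If $\mathcal F(E)=\emptyset$ and $p$ is determinate, then there are only finitely many sets $\mathit{Tr}(q)$ with $q$ final and reachable from $p$.

*Proof.* All parallel nodes are rigid. Let $k$ be given by Lemma 3.1, and let $m$ be the number of actions occurring in $\mathit{Sub}$, plus one for $\tau$.

A reachable final $q$ is a determinate final tree of depth at most $k$. Among all such trees with the traces of $q$, choose one with the fewest leaves. Bracket its sequential compositions to the right. This preserves strong bisimilarity, and hence all the properties just listed.

Consider a maximal sequential block $g_1\cdot(g_2\cdot(\cdots g_\ell))$ in this tree, where each $g_i$ is an atom or a parallel composition. Let $h_i$ be its suffix beginning with $g_i$. Since $g_i$ is final,

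$$\mathit{init}(h_i)=\mathit{init}(g_i)\cup\mathit{init}(h_{i+1})\qquad(i<\ell).$$

If $\mathit{init}(h_i)=\mathit{init}(h_{i+1})$, then Lemma 3.6 allows us to delete $g_i$, contrary to minimality. So these sets strictly decrease, and $\ell\le m+1$.

The tree therefore has at most $k$ parallel nodes on each branch and at most $m+1$ factors in each sequential block. There are only finitely many such trees. ∎

## 4 Specifying executable transition systems

Our specifications consist of a finite control in parallel with some registers. We give two implementations of a register, which differ in when they can terminate.

### 4.1 Registers

**Definition 4.1.** A *register on the channel $r$* is a transition system with a set of *idle* states, each of which has a value in $\mathbb N$. The initial state is idle and has value $0$. An idle state $s$ of value $n$ has exactly two transitions, $s\xrightarrow{r?0}s_0$ and $s\xrightarrow{r?1}s_1$. Moreover, $s_0\mapsto t_0$ and $s_1\mapsto t_1$ for states $t_0$ and $t_1$ that each have exactly one transition:

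- $t_0$ performs $r!0$ and reaches an idle state of value $n+1$;
- if $n=0$, then $t_1$ performs $r!0$ and reaches an idle state of value $0$;
- if $n>0$, then $t_1$ performs $r!1$ and reaches an idle state of value $n-1$.

The register *terminates at zero* if its idle states of value $0$ are final. It *terminates when idle* if all its idle states are final.

**A register without recursion.** We use two half counters, following the approach of [7]. Take six channels $a_j,b_j,z_j$ $(j=1,2)$ different from $r$, and let $C_0$ be the set of these channels. We abbreviate $c?0$ and $c!0$ to $c?$ and $c!$. States are written modulo associativity of $\cdot$ and $\mathbf 1\cdot q=q$. Define

$$\begin{aligned}
H_j&=\big(((a_j?.\mathbf 1)^\sharp(b_j?.\mathbf 1))\cdot z_j?.\mathbf 1\big)^*,\\
\mathit{Move}_{ij}&=(a_i!.a_j!.\mathbf 1)^*\cdot z_i!.\mathbf 1,\\
\mathit{Dec}&=b_1!.\big(z_1!.r!0.\mathbf 1+a_1!.(\mathit{Move}_{12}\cdot (b_2!.\mathbf 1)\cdot\mathit{Move}_{21}\cdot (r!1.\mathbf 1))\big),\\
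M&=(r?0.a_1!.r!0.\mathbf 1+r?1.\mathit{Dec})^* .
\end{aligned}$$

**Lemma 4.2.** The expression $[M\parallel[H_1\parallel H_2]_\emptyset]_{C_0}$ is a register on $r$ that terminates at zero.

*Proof.* The states of $H_j$ are $U_0=H_j$ and

$$D_n=(a_j?.\mathbf 1)^n\cdot (z_j?.\mathbf 1)\cdot H_j\quad(n\ge0),\qquad U_n=((a_j?.\mathbf 1)^\sharp(b_j?.\mathbf 1))\cdot D_n\quad(n\ge1).$$

Their transitions are those of Example 2.6, with labels $a_j?$, $b_j?$ and $z_j?$. Only $U_0$ is final.

The idle state of value $n$ has components $M$, $U_n$ and $U_0$, so it is final for $n=0$. After $r?0$, one communication takes $H_1$ to $U_{n+1}$, and the reply is $r!0$. After $r?1$, one communication takes $H_1$ to $D_n$.

If $n=0$, then only the communication on $z_1$ is possible. It restores $U_0$, and the reply is $r!0$.

If $n>0$, then only the communication on $a_1$ is possible. The two half counters then pass through

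$$(D_{n-1},U_0),\quad(U_0,U_{n-1}),\quad(U_0,D_{n-1}),\quad(U_{n-1},U_0),$$

by $\mathit{Move}_{12}$, the communication on $b_2$, and $\mathit{Move}_{21}$, respectively. The reply is $r!1$. Every step is the only one possible, because a state $D_m$ offers exactly one of $a_j?$ and $z_j?$. ∎

**A register from two incomparable sets.** Let $C$ and $C'$ be incomparable, and choose $c\in C\setminus C'$ and $c'\in C'\setminus C$. We build a row of linked cells, in the manner of Milner's counter [11], in which the links use $c$ and $c'$ alternately.

For $(x,y,X)\in\{(c',c,C),\,(c,c',C')\}$, so that $x\notin X$ and $y\in X$, take the equations

$$\begin{aligned}
\mathit{End}_x&=\mathbf 1+x?0.x!0.[\mathit{Full}_x\parallel\mathit{End}_y]_X+x?1.x!0.\mathit{End}_x,\\
\mathit{Full}_x&=\mathbf 1+x?0.y!0.y?0.x!0.\mathit{Full}_x+x?1.x!1.\mathit{Empty}_x,\\
\mathit{Empty}_x&=\mathbf 1+x?0.x!0.\mathit{Full}_x+x?1.y!1.(y?0.x!0.\mathit{Empty}_x+y?1.x!1.\mathit{Empty}_x).
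\end{aligned}$$

These six equations form a specification $E$ with $\mathcal F(E)=\{C,C'\}$. To use the register on a channel $r\ne c$, we put in front of it the relay

$$W=\Big(\sum_{d\in\{0,1\}}r?d.c!d.(c?0.r!0.\mathbf 1+c?1.r!1.\mathbf 1)\Big)^* .$$

**Lemma 4.3.** The expression $[W\parallel\mathit{End}_c]_{\{c\}}$ is a register on $r$ that terminates when idle.

*Proof.* Define the $x$-idle expressions inductively. The expression $\mathit{End}_x$ is $x$-idle with value $0$. If $q$ is $y$-idle with value $n$, then $[\mathit{Full}_x\parallel q]_X$ and $[\mathit{Empty}_x\parallel q]_X$ are $x$-idle, with values $n+1$ and $n$. All these expressions are final.

We show by induction that they satisfy the conditions of Definition 4.1 on the channel $x$. For $\mathit{End}_x$ this is immediate. In the other two cases, the transitions of $q$ are blocked because $y\in X$, and those of the first cell are not blocked because $x\notin X$. So the only transitions are $x?0$ and $x?1$.

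An empty cell answers an increment by becoming full, and a full cell answers a decrement by becoming empty. The other two requests are passed to $q$. By induction, $q$ performs a sequence of uniquely determined $\tau$-steps, while the cell can only wait, and then gives the correct reply. The cell repeats that reply on $x$ and returns to its previous state. In all four cases the value changes as required.

Thus $\mathit{End}_c$ is a register on $c$ that terminates when idle. The relay forwards one request and one reply at a time, and it is final between these exchanges. ∎

### 4.2 Finite control

Finite-state behaviour can be expressed by iteration and communication (cf. [5]). We verify that this can be done with the correct final states.

**Lemma 4.4.** Every finite transition system is definable in $\mathrm{TCP}^\sharp$ modulo $\simeq$.

*Proof.* Take a fresh channel $e_s$ for every state $s$, and let $C$ be the set of these channels. Let $M_s$ be the sum of the expressions $\alpha.e_t!.\mathbf 1$ over all transitions $s\xrightarrow{\alpha}t$, with an additional summand $\mathbf 1$ if $s$ is final. An empty sum is $\mathbf 0$. Put

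$$P=\Big(\sum_se_s?.M_s\Big)^*,\qquad Q=\Big(\sum_se_s?.e_s!.\mathbf 1\Big)^*,\qquad p_s=[M_s\cdot P\parallel Q]_C .$$

Then $p_s$ is final iff $s$ is. If $s$ is final, then $M_s\cdot P$ also has the receive actions of $P$. These are blocked in $p_s$, since $Q$ offers no send action.

So the transitions of $p_s$ correspond exactly to those of $s$. The transition $s\xrightarrow{\alpha}t$ gives

$$p_s\xrightarrow{\alpha}[(e_t!.\mathbf 1)\cdot P\parallel Q]_C\xrightarrow{\tau}[P\parallel (e_t!.\mathbf 1)\cdot Q]_C\xrightarrow{\tau}p_t .$$

The two intermediate expressions are not final and have no other transitions. Apply Lemma 2.3 with $p_s$ as the representative of $s$. ∎

### 4.3 The simulation

Let $T$ be computable and boundedly branching. For each state $s$, list its transitions $s\xrightarrow{\alpha_i}s_i$ $(1\le i\le m)$ in a computable order. As in [3], the *menu* $\mu(s)$ consists of the labels $\alpha_1,\dots,\alpha_m$ and a bit saying whether $s$ is final. There are finitely many menus. We use the technique of [3] of offering a whole menu in a single control state.

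Every partial recursive function is computed by a program over finitely many registers, with instructions for increment and for test-and-decrement [13]. We may assume that the argument and the result are in register 1, and that the other registers are zero before and after the computation.

Such a program becomes a finite transition system over fresh channels $r_1,\dots,r_k$. An increment of register $i$ is $r_i!0$ followed by $r_i?0$. A test-and-decrement is $r_i!1$ followed by a choice between $r_i?0$ and $r_i?1$. No program state is final.

The control $F$ consists of a *selection state* $\mathit{sel}_\mu$ for every menu $\mu$, and the following programs.

1. $\mathsf{Start}$ loads the initial state of $T$ into register 1 and continues with $\mathsf{Menu}$. The initial state of $F$ is the beginning of $\mathsf{Start}$.
2. $\mathsf{Menu}$, started with register values $(s,0,\dots,0)$, computes $\mu(s)$, restores these values, and enters $\mathit{sel}_{\mu(s)}$.
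3. $\mathsf{Next}_i$, for each $i$ up to the branching bound, replaces $s$ by $s_i$ and continues with $\mathsf{Menu}$.

The state $\mathit{sel}_\mu$ is final iff $\mu$ says so. For each $i$ it has a transition, labelled with the $i$th label of $\mu$, to the beginning of $\mathsf{Next}_i$.

If $T$ has finitely many final states, we also define a variant $F_0$. It has a separate final selection state $\mathit{sel}_s$ for each final state $s$. On such an $s$, the program $\mathsf{Menu}$ clears all registers and enters $\mathit{sel}_s$. The $i$th transition of $\mathit{sel}_s$ is labelled $\alpha_i$ and leads to a program that loads the constant $s_i$ and continues with $\mathsf{Menu}$.

**Theorem 4.5.** Let $T$ be computable and boundedly branching.

1. If $\mathcal F$ contains two incomparable sets, then $T$ is definable in $\mathrm{TCP}^\sharp(\mathcal F)$ modulo $\simeq$.
2. If $T$ has finitely many final states, then $T$ is definable in $\mathrm{TCP}^\sharp$ modulo $\simeq$.

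*Proof.* For 1, take registers on $r_1,\dots,r_k$ from Lemma 4.3. Let $\mathit{Regs}$ be their composition by $[\_\parallel\_]_\emptyset$, and let

$$T'=[F\parallel\mathit{Regs}]_{\{r_1,\dots,r_k\}} .$$

The representatives of $s$ are the states of $T'$ in which the control is in $\mathit{sel}_{\mu(s)}$ and the registers are idle with values $(s,0,\dots,0)$.

During an instruction, the control sends one request, the addressed register performs its uniquely determined $\tau$-steps, and the control receives the reply. All other transitions are blocked, and the control is not final. Hence each run of the programs, up to the next selection state, is a $\mapsto^{\circ}$-path.

A representative of $s$ has precisely the transitions of its selection state, and the target of the $i$th transition leads to $s_i$. It is final iff $s$ is, since idle registers are final. Lemma 2.3 gives $T\simeq T'$.

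For 2, use $F_0$ and the registers of Lemma 4.2. A final state $s$ is now represented by $\mathit{sel}_s$ with all registers idle at zero, and this representative is final. The representatives of the other states are as before, and they are not final. The rest of the argument is unchanged.

In both cases we replace the control by the expression of Lemma 4.4, using the compatibility of $\simeq$ with parallel composition. No further equations are introduced. ∎

## 5 Characterisations

We can now say exactly which of the fragments are reactively Turing powerful.

**Theorem 5.1.** For every family $\mathcal F$ of finite sets of channels, the following are equivalent.

1. $\mathcal F$ contains two incomparable sets.
2. $\mathrm{TCP}^\sharp(\mathcal F)$ is reactively Turing powerful modulo $\simeq$.
3. $\mathrm{TCP}^\sharp(\mathcal F)$ is reactively Turing powerful modulo $\approx$.
4. $\mathit{HC}$ is definable in $\mathrm{TCP}^\sharp(\mathcal F)$ modulo $\approx$.

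*Proof.* Theorems 2.4 and 4.5(1) show that 1 implies 2. Clearly 2 implies 3, and 3 implies 4 by Example 2.6. Corollary 3.5 shows that 4 implies 1. ∎

For the calculus without recursion, we can also say exactly which computable deterministic behaviours are definable.

**Theorem 5.2.** For every computable deterministic transition system $T$, the following are equivalent.

1. $T$ has finitely many reachable final states up to strong bisimilarity.
2. $T$ is definable in $\mathrm{TCP}^\sharp$ modulo $\simeq$.
3. $T$ is definable in $\mathrm{TCP}^\sharp(\emptyset)$ modulo $\approx$.

*Proof.* Clearly 2 implies 3. Lemma 2.2 and Theorem 3.7 show that 3 implies 1, since states of $T$ with the same traces are strongly bisimilar.

Assume 1. Choose reachable final states $f_1,\dots,f_n$, one from each class. For every two of them, choose a trace that distinguishes them. As $T$ is computable and deterministic, it is decidable whether a given state has a given trace. By testing the finitely many chosen traces we can therefore compute, for every reachable final state, the $f_i$ bisimilar to it.

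Redirect every transition into a reachable final state to the corresponding $f_i$. Replace the initial state in the same way if it is final, and restrict to reachable states. The result is computable, boundedly branching and strongly bisimilar to $T$, and it has finitely many final states. Theorem 4.5(2) now gives 2. ∎

**Example 5.3.** The family $\emptyset$ in Theorem 5.2 cannot be enlarged even to $\{\emptyset\}$. The equation

$$N=\mathbf 1+a.[N\parallel(\mathbf 1+b.\mathbf 1)]_\emptyset$$

specifies, up to strong bisimilarity, a deterministic counter without a test for zero. Its states are all final, and they form an infinite strictly ascending chain under $\preceq$.

The obstruction disappears if only traces are compared.

**Corollary 5.4.** Every executable transition system has the same traces, including the terminating ones, as some expression of $\mathrm{TCP}^\sharp$.

*Proof.* Add a new state without transitions, and a $\tau$-transition to it from every final state. Make the new state the only final state. This preserves traces, computability and bounded branching, so Theorem 4.5(2) applies. ∎

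## 6 Concluding remarks

Theorems 5.1 and 5.2 hold for every equivalence between $\simeq$ and $\approx$, and in particular for branching bisimilarity. We close by comparing them with earlier results.

**Sequential composition.** The revised operator of [4] passes control to its right operand only when its left operand is final and has no transitions. Lemma 3.2 fails for that operator, and with it the recursion-free calculus is reactively Turing powerful [4]. Corollary 3.5 shows that the revision adds expressive power, which no arrangement of communicating processes recovers under the standard rules. Baeten, Carissimo and Luttik [2] showed that the purely sequential calculus cannot specify all pushdown processes modulo strong bisimilarity. Our negative results allow communication and unobservable computation, and they apply to calculi that compute all recursive functions.

**Recursion through parallel composition.** The finite specifications of executable behaviour in [3] use the queue of Bergstra and Klop [6], in which recursion passes through three different singleton sets of channels. By Theorem 5.1, any two incomparable sets suffice and no chain does, however long.

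Without sequential composition, iteration and nesting, the negative result does not even depend on termination. In that fragment termination has no influence on transitions. Adding a summand $\mathbf 1$ to every $\mathbf 0$, every prefix and every right-hand side makes all states final, and it changes neither the transitions nor $\mathcal F(E)$. So if $\mathcal F$ is a chain, that fragment cannot define the half counter modulo $\approx$ for any choice of final states.

**Well-quasi-orders.** Busi, Gabbrielli and Zavattaro [8] used a well-quasi-order on all reachable processes to separate replication from recursion in CCS. In our setting the reachable expressions are in general not well-quasi-ordered by simulation, as the states $D_n$ of Lemma 4.2 show. The order appears only on the final ones, where it also tolerates an unbounded nesting of hidden channels.

For nondeterministic transition systems, Theorem 3.4 gives a necessary condition for definability in $\mathrm{TCP}^\sharp$ and Theorem 4.5(2) gives a sufficient one. We do not have an exact characterisation in that case.
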